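\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\atp}{\alpha_{t,p}(n)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Piv}{Piv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The fluctuations of the $t$-stability number\\ of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $t$-stability number $\alpha_t(G)$ is the largest order of an induced subgraph of $G$ in which no degree exceeds $t$. We determine the fluctuations of $\alpha_t(G_{n,p})$ for every fixed $t\ge0$ and every $p=p(n)$ bounded away from $1$ with $np\to\infty$. Concentration on two values holds if and only if $p\gg(\ln n/n)^{2/3}$. At this threshold the distribution is asymptotically that of a rounded normal variable. Everywhere below it, $\alpha_t(G_{n,p})$ is asymptotically normal with variance $(8+o(1))\ln^2(np)/(n^2p^3)$. The case $t=0$ answers a question of Bohman and Hofstad, who found the order of the fluctuations of the stability number for $p>n^{-3/4+\eps}$. The proof combines a description of the nearly largest $t$-stable sets with Fourier analysis.
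\end{abstract}

\section{Introduction}

Let $t$ be a non-negative integer. A set $S$ of vertices of a graph $G$ is \emph{$t$-stable} if each of its vertices has at most $t$ neighbours in $S$. The largest order of such a set is the \emph{$t$-stability number} $\alpha_t(G)$. Thus $\alpha_0(G)$ is the usual stability (or independence) number. The colour classes of a $t$-improper colouring are $t$-stable sets, so $\alpha_t$ plays the same part for improper colourings as $\alpha_0$ does for proper ones.

We study this parameter in the random graph $G_{n,p}$, which has $n$ labelled vertices and contains each possible edge independently with probability $p$. For constant $p$ it is known to lie in a set of two values \emph{asymptotically almost surely (a.a.s.)}, that is, with probability $1-o(1)$ as $n\to\infty$. Our aim is to find how far $p$ can decrease before this fails, and what the distribution is from there on.

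\subsection{Earlier work}

For constant $p$, the stability number of $G_{n,p}$ was determined in the work of Matula~\cite{Mat76}, Grimmett and McDiarmid~\cite{GrMc75}, and Bollob\'as and Erd\H{o}s~\cite{BoEr76}. Frieze~\cite{Fri90} located it to within $o(1/p)$ for $1/n\ll p\ll1$; see Dani and Moore~\cite{DaMo11} for a sharper lower bound when $np$ is a large constant.

The concentration of $\alpha_0$ in sparse random graphs was taken up by Bohman and Hofstad. In~\cite{BoHo24} they proved two-point concentration for $p>n^{-2/3+\eps}$. That paper also contains an argument of Sah and Sawhney: for $1/n\ll p\ll(\ln n/n)^{2/3}$, the fluctuations have order at least $\ln(np)/(np^{3/2})$ at \emph{some} edge probability in $[p,2p]$. In~\cite{BoHo24b}, Bohman and Hofstad proved two-point concentration in the uniform model $G_{n,m}$ for $m>n^{5/4+\eps}$. They deduced that $\alpha_0(G_{n,p})$ is concentrated on two values for $p\gg(\ln n/n)^{2/3}$. They also deduced that for $n^{-3/4+\eps}<p=O((\ln n/n)^{2/3})$ its fluctuations are driven by the number of edges and have order $\ln n/(np^{3/2})$. They described obstacles to their method below $p=n^{-3/4}$, and posed the extent of concentration for $\ln n/n<p<n^{-3/4}$ as an open question. For comparison, Ding, Sly and Sun~\cite{DSS16} showed that the fluctuations are bounded in random regular graphs of large constant degree.

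Less is known for $t\ge1$. First-order estimates were given by Kang and McDiarmid~\cite{KaMc10}. For fixed $t$ and $p$, Fountoulakis, Kang and McDiarmid~\cite{FKM10} proved that $\alpha_t(G_{n,p})$ a.a.s.\ takes one of two explicit values, and in~\cite{FKM14} they treated the variant in which the average degree is bounded. Recently, Akhmejanova and Kozhevnikov~\cite{AkKo26} extended two-point concentration to a wide family of classes of induced subgraphs, again for constant $p$. For the related problem of the largest induced tree, Hofstad~\cite{Hof26} has reached $p\gg n^{-1/2}\ln^{3/2}n$.

\subsection{Results of this paper}

Throughout, $t\ge0$ is fixed, $p=p(n)$ is bounded away from $1$, and $np\to\infty$. We write
\[
q=1-p,\qquad b=1/q,\qquad d=np,\qquad L=\ln d,\qquad N=\binom n2,
\]
and we set
\[
\kappa=2\log_b d,\qquad \sigma=\frac{\kappa}{\sqrt{Np}}.
\]
Here $\kappa$ is the first-order value of $\alpha_t(G_{n,p})$. If $p\to0$, then $\sigma^2\sim8L^2/(n^2p^3)$. Hence $\sigma\to0$ exactly when $p\gg(\ln n/n)^{2/3}$, and $\sigma\to\infty$ exactly when $p\ll(\ln n/n)^{2/3}$. Our main theorem is the following.

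\begin{theorem}\label{main}
Fix $t\ge0$, let $p$ be bounded away from $1$ with $np\to\infty$, and let $\xi$ be a standard normal random variable.
\begin{enumerate}
\item[(i)] If $p\gg(\ln n/n)^{2/3}$, then there are integers $k_n$ such that a.a.s.\ $\alpha_t(G_{n,p})\in\{k_n,k_n+1\}$.
\item[(ii)] If $p\sim c(\ln n/n)^{2/3}$ for a constant $c>0$, then there are reals $a_n$ such that the total variation distance between $\alpha_t(G_{n,p})$ and
$\lfloor a_n+\sqrt{8/(9c^3)}\,\xi\rfloor$ tends to $0$.
\item[(iii)] If $p\ll(\ln n/n)^{2/3}$, then
\[
\Var\alpha_t(G_{n,p})\sim\frac{8\ln^2(np)}{n^2p^3}
\qquad\text{and}\qquad
\frac{\alpha_t(G_{n,p})-\ex\alpha_t(G_{n,p})}{\sigma}\to\xi\ \text{ in distribution.}
\]
\end{enumerate}
\end{theorem}

\noindent
By passing to subsequences, we see that the condition in (i) is also necessary for two-point concentration. In (iii), $np$ may grow arbitrarily slowly. For $t=0$, the new range is $p\le n^{-3/4+o(1)}$, where the theorem answers the question of Bohman and Hofstad about $G_{n,p}$. For $t\ge1$, we know of earlier two-point results only for constant $p$.

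The proof does not compute the centring terms. It needs only an approximate location, which is given by our second theorem. Let $\mu_k$ be the expected number of $t$-stable sets of order $k$ in $G_{n,p}$, and put
\[
k^*=\max\{k:\mu_k\ge L\},\qquad
\atp=2\log_b\frac{en}{\kappa}+t\log_b\frac{tbp\kappa}{e}-2\log_b t!+1,
\]
where the second summand is read as $0$ if $t=0$.

\begin{theorem}\label{location}
Under the same assumptions, there is a constant $C$ such that a.a.s.
\[
k^*-\frac{L^C}{np^2}\le\alpha_t(G_{n,p})\le k^*+1
\]
and
\[
\left\lfloor\atp-\frac{C}{p\sqrt L}\right\rfloor\le\alpha_t(G_{n,p})\le\left\lfloor\atp+\frac{C}{p\sqrt L}\right\rfloor.
\]
\end{theorem}

\noindent
In particular, the two values are $k^*$ and $k^*+1$ once $p\ge n^{-1/2}\ln^Cn$. For constant $p$, the second statement is the main theorem of~\cite{FKM10}.

We estimate $\mu_k$ in Section~\ref{first} and prove Theorem~\ref{location} in Section~\ref{second}. There we follow Frieze~\cite{Fri90} in combining a weak second moment bound with a concentration inequality. We also study the graph conditioned on containing a given $t$-stable set, as in~\cite{AcCo08,CoEf15}.

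In Section~\ref{clusters} we show that the nearly largest $t$-stable sets form almost disjoint clusters, and that the largest members of a cluster share nearly all their vertices. The first property is an overlap gap in the sense of Gamarnik and Sudan~\cite{GaSu17}; see~\cite{CGPR19} for its use with correlated instances. Clusters with a rigid part are central to~\cite{DSS16,BoHo24,BoHo24b}, where they are counted precisely. We do not count them, and this is why we can pass $p=n^{-3/4}$.

In Section~\ref{fourier} we show that $\alpha_t(G_{n,p})$ is close to a function of the number of edges. The link between resampling and the Fourier spectrum is that of Benjamini, Kalai and Schramm~\cite{BKS99}. The principle that an unstable optimiser forces a small variance is due to Chatterjee~\cite{Cha14}, and orthogonal expansions of graph statistics were developed by Janson~\cite{Jan94}. In Section~\ref{steps} we show that, as edges are added, $\alpha_t$ decreases by one at almost regular intervals. These two facts are combined in Section~\ref{limit}.

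We abbreviate $\alpha_t$ to $\alpha$, and call a $t$-stable set of order $\alpha(G)$ a \emph{maximum set}. The number of edges of $G$ is $e(G)$. The notation $\tO(\cdot)$ hides a factor $L^{O(1)}$; note that this is a power of $\ln d$, not of $\ln n$. An event holds \emph{with overwhelming probability (w.o.p.)} if it fails with probability $n^{-\omega(1)}$. We always take $n$ sufficiently large. Our estimates are proved along every sequence $p(n)$ satisfying the stated assumptions, so they hold uniformly when $p$ is varied slightly.

\section{Counting $t$-stable sets of order $k$}\label{first}

Let $P_k$ be the probability that a given $k$-set is $t$-stable, so that $\mu_k=\binom nkP_k$. We use the generating function from~\cite{FKM10}, although a cruder estimate of its coefficients is enough here. Note that $\ln b=\Theta(p)$ and $p\kappa=\Theta(L)$, with $p\kappa\le2L$.

\begin{lemma}\label{count}
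Let $\kappa/2\le k\le2\kappa$ and $z=(tbpk/e)^{1/2}$. Then, with $0^0=1$,
\[
P_k=q^{\binom k2}\left(z^t/t!\right)^k e^{O(k/\sqrt L)}.
\]
Moreover, given that a $k$-set $S$ is $t$-stable, the probability that more than $kL^{-1/4}$ of its vertices have fewer than $t$ neighbours in $S$ is at most $\exp(-kL^{-1/4}/2)$.
\end{lemma}

\begin{proof}
We may assume $t\ge1$, so that $z=\Theta(\sqrt L)$. Let $R(x)=\sum_{i=0}^tx^i/i!$. By the configuration model, the number of graphs on $k$ labelled vertices with $m\le tk/2$ edges and maximum degree at most $t$ is at most
\[
\frac{(2m)!}{2^mm!}\,[x^{2m}]R(x)^k\le\sqrt2\left(\frac{tk}{e}\right)^m\frac{R(z/e)^k}{(z/e)^{2m}}.
\]
Each has probability $q^{\binom k2}(bp)^m$, and $R(z/e)=(z/e)^te^{O(1/z)}/t!$. So these graphs contribute at most
\begin{equation}\label{medges}
q^{\binom k2}\left(z^t/t!\right)^k e^{-(tk-2m)+O(k/\sqrt L)}
\end{equation}
to $P_k$. Summing over $m$ gives the upper bound.

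For the lower bound, let $k'\in\{k-1,k\}$ be even. The number of $t$-regular graphs on $k'$ labelled vertices is $\Theta((tk'/e)^{tk'/2}/t!^{k'})$, by~\cite{BeCa78}. Adding an isolated vertex if necessary, we obtain $P_k=\Omega(z^{-t})q^{\binom k2}(z^t/t!)^k$. This suffices because $k=\Omega(L)$. The last assertion follows by summing~\eqref{medges} over $tk-2m>kL^{-1/4}$ and dividing by $P_k$.
\end{proof}

We have $\atp=\kappa+O(\ln L/p)$. For $\kappa/2\le k\le2\kappa$ we also have $\log_b(k/\kappa)=O(|k-\kappa|/L)$. Thus Lemma~\ref{count} and Stirling's formula give
\begin{align}
\frac2k\log_b\mu_k&=\atp-k+(t-2)\log_b\frac k\kappa+O\left(\frac1{p\sqrt L}\right)\nonumber\\
&=(1+o(1))(\atp-k)+O\left(\frac1{p\sqrt L}\right).\label{logmu}
\end{align}
Exposing the edges at one vertex shows that
\[
\frac{n-k}{k+1}\,q^k\le\frac{\mu_{k+1}}{\mu_k}\le\frac{n-k}{k+1}\,\prob(\Bin(k,p)\le t).
\]
For fixed $j$ we have $\prob(\Bin(k,p)\le j)=O((1+pk)^jq^k)$, so $\mu_k$ decreases for $k\ge\kappa$. Let $\delta$ be a large constant multiple of $1/(p\sqrt L)$. It follows from~\eqref{logmu} that
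\begin{equation}\label{kstar}
\lfloor\atp-\delta\rfloor\le k^*\le\atp+\delta
\qquad\text{and}\qquad\mu_{\lfloor\atp+\delta\rfloor+1}\to0.
\end{equation}
Call $k$ \emph{admissible} if $|k-k^*|\le2/p$. Then $k=\kappa+O(\ln L/p)$. Hence, for admissible $k$ and fixed $j\ge0$, we have the two-sided estimates
\begin{equation}\label{ratio}
\prob(\Bin(k,p)\le j)=d^{-2}e^{O(\ln L)},\qquad \mu_{k+1}/\mu_k=d^{-1}e^{O(\ln L)}.
\end{equation}
In particular $\mu_{k^*+2}=\tO(1/d)$. Together with~\eqref{kstar}, this proves both upper bounds in Theorem~\ref{location}.

\section{A truncated second moment -- proof of Theorem~\ref{location}}\label{second}

Two typical sets of order $\kappa$ share about
\[
\zeta:=\kappa^2/n=\Theta(L^2n/d^2)
\]
vertices. Define $\beta(i)=3\zeta b^{i/2}/i$ for $i>0$. This function is convex, and $\beta(0.9\kappa)=\tO(d^{-0.1})$.

By a \emph{coupled pair} we mean a pair $(G,G')$ of copies of $G_{n,p}$ on the same vertex set, such that the joint states of different pairs of vertices are independent. The case $G'=G$ is allowed.

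\begin{lemma}\label{pairs}
Let $(G,G')$ be a coupled pair, let $S$ be a set of admissible order, and let $k$ be admissible. Conditional on $G[S]$, the expected number of $t$-stable $k$-sets $T$ of $G'$
\begin{enumerate}
\item[(a)] with $|S\cap T|\le i$ is at most $\mu_kb^{i^2/2}$, for $i\ge0$;
\item[(b)] with $|S\cap T|=i$ is at most $\mu_k\beta(i)^i$, for $i\ge1$;
\item[(c)] with $|S\cap T|>0.9\kappa$, $|T\setminus S|=j$ and $|S\setminus T|\le2j$ is at most $d^{-j/10}$, for $j\ge\kappa d^{-1/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition also on $G'[S]$. As in~\cite{FKM10}, the probability that $T$ is $t$-stable is greatest when $S\cap T$ spans no edge, so it is at most $b^{|S\cap T|^2/2}P_k$. This gives (a). It also gives (b), since the proportion of $k$-sets meeting $S$ in $i$ vertices is at most $\binom{|S|}i(k/n)^i\le(3\zeta/i)^i$.

In (c), each vertex of $T\setminus S$ must have at most $t$ neighbours in $S\cap T$. These $j$ events are independent, and each has probability $\tO(d^{-1.8})$. There are at most $(en/j)^j(e\kappa/j)^{2j}$ choices of $T$. So the expectation is at most $(\tO(d^{-0.8})(\kappa/j)^3)^j\le d^{-j/10}$.
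\end{proof}

Let $k$ be admissible, fix a $k$-set $S$, and write $\prob_S$ and $\ex_S$ for probability and expectation given that $S$ is $t$-stable in $G=G_{n,p}$. Let $X$ be the number of $t$-stable $k$-sets. Write $X=X_1+X_2$, where $X_2$ counts those $T$ with $|T\setminus S|<\kappa d^{-1/5}$, including $S$ itself. We bound $X_1$ in expectation, but $X_2$ only in probability.

\subsubsection*{Bounding $X_1$}

By Lemma~\ref{pairs}(c), the sets with $|S\cap T|>0.9\kappa$ contribute $o(1)$ to $\ex_SX_1$. If $p>n^{-1/10}$, then $\beta(1)=o(1)$. By convexity $\beta=o(1)$ on $[1,0.9\kappa]$, so the other sets contribute at most $(1+o(1))\mu_k$.

If $p\le n^{-1/10}$, put $i_0=10\zeta+L$. Then $pi_0=o(1)$, so $\beta\le1/2$ on $[i_0,0.9\kappa]$. We use (a) for intersections of size at most $i_0$ and (b) for the rest, noting that $pL^2=o(1)$. In both cases we obtain
\begin{equation}\label{X1}
\ex_SX_1\le\mu_k\exp\left(O(p\zeta^2)+o(1)\right)+o(1).
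\end{equation}

\subsubsection*{Bounding $X_2$}

Let $1\le j<\kappa d^{-1/5}$, so that $jp\le d^{-1/6}$. The expected number of pairs of $j$-sets, one inside $S$ and one outside, that are joined by at least $20j$ edges is at most
\[
(en/j)^{2j}(ejp/20)^{20j}\le\left(d^2(jp)^{18}\right)^j\le d^{-j}.
\]
So a.a.s.\ there is no such pair for any $j$. In that case, if $T$ is counted by $X_2$ and $j=|T\setminus S|$, then at most $(t+20)j$ edges join $T\setminus S$ to $S$. Hence at least half of the vertices of $T\setminus S$ have at most $2t+40$ neighbours in $S$.

By~\eqref{ratio} and Markov's inequality, a.a.s.\ at most $y/2$ vertices outside $S$ have so few neighbours in $S$, where $y=L^{C_0}\zeta$ and $C_0>0$ is a constant independent of $k$. Thus $j\le y$. Since $n/y\le d^2$, it follows that
\begin{equation}\label{X2}
\prob_S(X_2\le B)=1-o(1),\qquad\text{where }B=\begin{cases}1&\text{if }y<1,\\ e^{5Ly}&\text{if }y\ge1.\end{cases}
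\end{equation}

\subsubsection*{The lower bound}

Take $k=k^*-\lfloor L^2y\rfloor$. This is admissible, and~\eqref{ratio} gives $\mu_k\ge Le^{\lfloor L^2y\rfloor}$, so $B=o(\mu_k)$. By symmetry, the Cauchy--Schwarz inequality,~\eqref{X1} and~\eqref{X2},
\begin{equation}\label{weak}
\prob(\alpha\ge k)=\mu_k\,\ex_S\frac1X\ge\frac{\mu_k\,\prob_S(X_2\le B)^2}{B+\ex_SX_1}\ge\exp\left(-O(p\zeta^2)-o(1)\right).
\end{equation}

We use Talagrand's inequality in the following form~\cite[Theorem~2.29]{JLR00}. Suppose that a function $f$ of independent coordinates changes by at most $1$ when one coordinate changes, and that $f\ge k$ can always be certified by $k$ coordinates. Then $\prob(f\le k-x)\prob(f\ge k)\le e^{-x^2/(4k)}$ for $x\ge0$. This applies to $\alpha$, the $i$th coordinate being the set of edges from vertex $i$ to earlier vertices. So
\begin{equation}\label{tail}
\prob(\alpha\le k-x)\le\exp\left(O(1+p\zeta^2)-\frac{px^2}{10L}\right).
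\end{equation}
If $p\zeta^2\le1/L$, then a.a.s.\ $\alpha\ge k$ by~\eqref{weak}. Otherwise a.a.s.\ $\alpha\ge k-L^2\zeta$ by~\eqref{tail}. This proves the first lower bound in Theorem~\ref{location}. The second follows from the first and~\eqref{kstar}, because $\alpha$ is an integer and $\tO(1/(np^2))=o(\delta)$. \qed

\section{Clusters of large $t$-stable sets}\label{clusters}

For $p\ge n^{-1/10}$, Theorem~\ref{main} follows from Theorem~\ref{location}. \emph{From now on we assume that $p=O(n^{-1/10})$.} In particular $p\kappa\sim2L$. Define
\begin{gather*}
h=\left\lceil L^{C_0+3}(\zeta+\sqrt\kappa)\right\rceil,\qquad k_0=k^*-\lceil L^2h\rceil,\qquad \ell=L^4h,\\
\eta=d^{-1/(100(t+1))},\qquad r=\lceil\eta^2\kappa\rceil,\qquad\rho=\eta\kappa.
\end{gather*}
Since $h/\kappa=\tO(d^{-1/20})$ and $p\zeta^2=\Theta(L^2\sigma^2)$, we have
\begin{equation}\label{scales}
n^{1/20}\ll h\ll\ell\ll r\ll L^2r\ll\rho\ll1/p,\qquad p\ell^2=\tO(1+\sigma^2).
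\end{equation}

We claim that
\begin{equation}\label{window}
|\alpha(G_{n,p})-k^*|\le h\quad\text{w.o.p.}
\end{equation}
The upper bound follows from~\eqref{ratio}. For the lower bound, take $x=L^2(\zeta+\sqrt\kappa)$ in~\eqref{tail}, which gives a failure probability of $\exp(-\Omega(L^3(1+p\zeta^2)))$. This is $n^{-\omega(1)}$, since either $d\ge n^{1/4}$ or $p\zeta^2\ge n/d^3\ge n^{1/4}$. Also by~\eqref{ratio},
\begin{equation}\label{few}
\sum_{k=k^*-h}^{k^*+h}\mu_k\le e^{2Lh},\qquad \Lambda:=\sum_{k=k_0}^{k^*+h}\mu_k\le e^{3L^3h}.
\end{equation}

A \emph{large set} is a $t$-stable set of order at least $k_0$. We say that a pair of graphs $(G,G')$ is \emph{separated} if all large sets $S$ of $G$ and $T$ of $G'$ satisfy
\begin{equation}\label{gapeq}
|S\cap T|\le\ell\qquad\text{or}\qquad|T\setminus S|\le r.
\end{equation}

\begin{lemma}\label{gap}
Every coupled pair is separated w.o.p.
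\end{lemma}

\begin{proof}
By~\eqref{window}, we need only consider sets of order at most $k^*+h$. The orders of two such large sets differ by less than $r$. Since $\beta(\ell)=o(1)$, we have $\beta\le1/2$ on $[\ell,0.9\kappa]$. By Lemma~\ref{pairs}(b) and (c), the expected number of pairs violating~\eqref{gapeq} is at most $n\Lambda^22^{-\ell}+n^2\Lambda d^{-r/10}=n^{-\omega(1)}$.
\end{proof}

Suppose that $|\alpha(G)-k^*|\le h$ and that $(G,G)$ is separated. Then $|S\cap T|>\ell$ is an equivalence relation on the large sets of $G$, and we call its classes \emph{clusters}. The \emph{top sets} of a cluster are its members of greatest order. The \emph{core} of the cluster is the intersection of its top sets. Its \emph{fringe} consists of the vertices that lie in some but not all of its top sets. A vertex of the core is \emph{saturated} if it has $t$ neighbours in the core.

We call such a graph $G$ \emph{good} if, for every cluster,
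\begin{enumerate}
\item[(G1)] the fringe has at most $\rho$ vertices and spans at most $\rho$ edges; and
\item[(G2)] there are at least $(1-3L^{-1/4})\kappa$ saturated vertices.
\end{enumerate}
By (G2), each cluster has $(1/2-o(1))\kappa^2$ non-edges between saturated vertices. We call these non-edges \emph{fatal}: once any one of them is added, no top set of the cluster is $t$-stable.

\begin{lemma}\label{good}
The graph $G_{n,p}$ is good w.o.p.
\end{lemma}

\subsection{Proof of Lemma~\ref{good}}

Fix a set $S$ of order $k\in[k_0,k^*+h]$, and condition on an outcome of $G[S]$ with maximum degree at most $t$. For a set $U$ disjoint from $S$, let $A(U)$ be the set of vertices of $S$ with a neighbour in $U$. Call $U$ \emph{compact} if $G[A(U)]$ has at most $(t+1)|U|$ components. We show that the following hold with probability $1-e^{-\Omega(r)}$.
\begin{enumerate}
\item[(a)] No set $U$ with $r\le|U|\le2r$ is compact.
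\item[(b)] If $|U|\le r$, then at most $L^2r$ edges of $G[S\cup U]$ meet $U$.
\end{enumerate}

For (a), let $|U|=j\in[r,2r]$. A set $A\subseteq S$ of order $a$ is determined by one root in each component of $G[A]$, together with a record, for each vertex reached in a search from the roots, of which of its at most $t$ neighbours in $S$ lie in $A$. Hence at most $(ek/j)^{(t+1)j}2^{ta}$ such sets induce at most $(t+1)j$ components. Also
\[
\prob(A(U)=A)=q^{j(k-a)}(1-q^j)^a=q^{jk}(b^j-1)^a,
\]
and $b^j-1=o(1)$. Summing over $a$ and $U$, the expected number of compact $j$-sets is at most
\[
2\left(\frac{en}j\,q^k\left(\frac{ek}j\right)^{t+1}\right)^j\le2\left(\tO(d^{-1})\,\eta^{-2(t+2)}\right)^j\le d^{-j/2}.
\]
For (b), it suffices to consider $|U|=r$, for which there are at most $e^{2Lr}$ choices. The number of edges in question is binomial with mean at most $3Lr$, so it exceeds $L^2r$ with probability at most $2^{-L^2r}$.

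Since $\Lambda e^{-\Omega(r)}=n^{-\omega(1)}$, w.o.p.\ every large set $S$ satisfies (a) and (b). In the same way, Lemma~\ref{count} shows that w.o.p.\ every large set $S$ has at most $|S|L^{-1/4}$ vertices of degree less than $t$ in $G[S]$. Assume these properties, together with~\eqref{window} and the separation of $(G,G)$. The rest of the proof is deterministic.

Let $S$ be a top set of a cluster, and let $U$ be a compact set of greatest order subject to $|U|<r$. (The empty set is compact.) Let $B$ consist of $A(U)$ and its neighbours in $S$. We claim that the fringe lies in $U\cup B$. Let $T$ be any top set of the cluster, and put
\[
U'=T\setminus(S\cup U),\qquad D=S\setminus(T\cup B),\qquad T'=(T\setminus U')\cup D.
\]
It suffices to show that $U'$ and $D$ are empty.

The set $T'\subseteq S\cup U$ is $t$-stable. Indeed, a vertex of $T'$ in $U\cup A(U)$ belongs to $T$ and has no neighbour in $D$, so its neighbours in $T'$ all lie in $T$. Any other vertex of $T'$ belongs to $S$ and has no neighbour in $U$, so its neighbours in $T'$ all lie in $S$. As $T'\supseteq S\cap T$, if $T'$ were larger than $T$ it would be a larger member of the same cluster. Therefore $|D|\le|U'|$.

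Now consider the components of $G[A(U\cup U')]$. A component that meets $B$ contains a component of $G[A(U)]$, so there are at most $(t+1)|U|$ of these. A vertex of $A(U\cup U')\setminus B$ either lies in $D$ or is a neighbour of $U'$ inside $T$, so there are at most $|D|+t|U'|\le(t+1)|U'|$ such vertices. Thus $U\cup U'$ is compact. Its order is less than $2r$ by~\eqref{gapeq}, and hence less than $r$ by (a). The choice of $U$ forces $U'=\emptyset$, and then $D=\emptyset$. This proves the claim.

By (b), $|B|\le(t+1)L^2r$, and $U\cup B$ spans at most $L^2r+t|B|$ edges. This gives (G1). A vertex of degree $t$ in $G[S]$ is saturated unless it lies in $B$ or has a neighbour in $B$. This excludes at most $(t+1)|B|$ vertices, and (G2) follows. \qed

\section{The variance given the number of edges}\label{fourier}

Let $\Piv(G)$ be the set of non-edges of $G$ whose addition decreases $\alpha$. Adding an edge decreases $\alpha$ by at most $1$, and both ends of a member of $\Piv(G)$ lie in every maximum set. Put
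\[
V=\Var\alpha(G_{n,p}),\qquad \nu=\ex|\Piv(G_{n,p})|/\kappa^2.
\]
By~\eqref{window}, $\nu\le1$. The purpose of this section is to prove the following.

\begin{lemma}\label{condvar}
For $G=G_{n,p}$,
\[
\ex\Var(\alpha(G)\mid e(G))\le\tO(\eta)(1+\sigma^2+V)+O\left(\sqrt{\nu(1+V)}\right).
\]
\end{lemma}

Let $(G_s)_{s\ge0}$ be the stationary Markov process that starts from $G_{n,p}$ and resamples each pair of vertices independently at rate $1$. Non-edges appear at rate $p$ and edges disappear at rate $q$. Each $(G_0,G_s)$ is a coupled pair. Let $S_0$ be a maximum set of $G_0$ chosen by a fixed rule, and let $\lambda=p\kappa^2/4$. The next lemma says that maximum sets move quickly under this process. We prove it at the end of the section.

\begin{lemma}\label{move}
\begin{enumerate}
\item[(a)] Uniformly for $0<s\le1$, the probability that some maximum set of $G_s$ meets $S_0$ in more than $\ell$ vertices is $O((1+V)/(\lambda s)^2)+n^{-\omega(1)}$.
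\item[(b)] W.o.p.\ every maximum set of $G_0$ meets every maximum set of $G_\eta$ in at most $\ell$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{condvar}]
For a set $H$ of pairs of vertices, let
\[
\chi_H(G)=\prod_{f\in H}\frac{\mathbf 1_{f\in G}-p}{\sqrt{pq}}.
\]
These functions form an orthonormal basis, and we write $\alpha=\sum_H\hat\alpha(H)\chi_H$. The expectation of $\chi_H(G_0)\chi_{H'}(G_s)$ is $e^{-s|H|}$ if $H=H'$ and $0$ otherwise. For a pair $f$, let $\Delta_f\alpha(G)=\alpha(G+f)-\alpha(G-f)$, which does not depend on the state of $f$. Then
\begin{equation}\label{deriv}
\sqrt{pq}\,\Delta_f\alpha=\sum_{H\ni f}\hat\alpha(H)\chi_{H\setminus\{f\}}.
\end{equation}
Let $W_1$ be the sum of $\hat\alpha(H)^2$ over all $H$ with $|H|>1/\eta$. Let $W_2$ be the sum over those $H$ with $|H|\le1/\eta$ that are not matchings.

By symmetry, $\hat\alpha(H)$ has a common value $c_j$ on all matchings with $j$ edges. Consider
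\[
\phi=\ex\alpha+\sum_{1\le j\le1/\eta}c_j\sum_{|H|=j}\chi_H,
\]
where the inner sum is over all sets of $j$ pairs. This is symmetric in the $N$ edge indicators, so it is a function of $e(G)$. For $j\le1/\eta$, the proportion of sets of $j$ pairs that are not matchings is at most $2j^2/n\le\eta$. So the sum of $c_{|H|}^2$ over the sets $H$ counted in $W_2$ is at most $2\eta V$. Hence
\begin{equation}\label{project}
\ex\Var(\alpha\mid e(G))\le\ex(\alpha-\phi)^2\le W_1+2W_2+4\eta V.
\end{equation}

\subsubsection*{Bounding $W_1$}

By~\eqref{deriv},
\[
\psi(s):=pq\sum_f\ex\left[\Delta_f\alpha(G_0)\,\Delta_f\alpha(G_s)\right]=\sum_H|H|e^{-s(|H|-1)}\hat\alpha(H)^2,
\]
and so $W_1\le2\int_0^\eta\psi(s)\,ds$. The event that $f$ is absent from both graphs has probability at least $1/2$ and is independent of the product in the expectation. Therefore
\[
\psi(s)\le2p\,\ex|\Piv(G_0)\cap\Piv(G_s)|.
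\]
Outside the event in Lemma~\ref{move}(a), this intersection has at most $\ell^2/2$ members. It always has at most $|\Piv(G_0)|$ members, and w.o.p.\ $|\Piv(G_0)|\le\kappa^2$. Thus
\[
\psi(s)\le p\ell^2+O(\lambda)\min\left\{\nu,\frac{1+V}{(\lambda s)^2}\right\}+n^{-\omega(1)}.
\]
Integrating and using~\eqref{scales}, we obtain
\begin{equation}\label{W1}
W_1\le\tO(\eta)(1+\sigma^2)+O\left(\sqrt{\nu(1+V)}\right).
\end{equation}

\subsubsection*{Bounding $W_2$}

Let $Q(G)$ be the set of triples $(u,v,v')$ of distinct vertices such that $uv$ and $uv'$ are non-edges and $\Delta_{uv}\Delta_{uv'}\alpha(G)\ne0$. This second difference is at most $1$ in absolute value. Applying~\eqref{deriv} twice gives, for $f\ne f'$,
\[
(pq)^2\,\ex\left[\Delta_f\Delta_{f'}\alpha(G_0)\,\Delta_f\Delta_{f'}\alpha(G_\eta)\right]=\sum_{H\ni f,f'}e^{-\eta(|H|-2)}\hat\alpha(H)^2.
\]
Sum over all $f,f'$ with a common vertex. Restricting as before to the event that $f$ and $f'$ are absent from both graphs, we find that
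\begin{equation}\label{cherry}
W_2=O(p^2)\,\ex|Q(G_0)\cap Q(G_\eta)|.
\end{equation}

We make two observations about an arbitrary graph $G$.
\begin{enumerate}
\item[(Q1)] If $(u,v,v')\in Q(G)$, then every maximum set contains $u$ and at least one of $v,v'$.
\item[(Q2)] For each $u$ and $v$, there is a maximum set $T$ that contains every $v'$ with $(u,v,v')\in Q(G)$.
\end{enumerate}
For (Q1), a maximum set that violates it stays $t$-stable when both edges are added, so the second difference vanishes. For (Q2), we may assume that $uv$ is a non-edge. If $uv\notin\Piv(G)$, let $T$ be a maximum set of $G+uv$. It is also a maximum set of $G$, and if $v'\notin T$ it stays $t$-stable when both edges are added. If $uv\in\Piv(G)$, let $T$ be any maximum set of $G$. When $v'\notin T$, the set $T$ shows that $\alpha(G+uv')=\alpha(G)$, and $T\setminus\{v\}$ shows that $\alpha(G+uv+uv')=\alpha(G+uv)$. In either case the second difference vanishes for $v'\notin T$.

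Now suppose that $G_0$ is good and that the event of Lemma~\ref{move}(b) holds. We count the triples $(u,v,v')\in Q(G_0)\cap Q(G_\eta)$. Let $S'$ be a maximum set of $G_\eta$. By (Q1) we have $u\in S_0\cap S'$, so there are at most $\ell$ choices of $u$.

Next we find a set of at most $2\rho$ vertices that contains $v$ or $v'$ for every such triple. Suppose that $G_0$ has a maximum set $S_1$ outside the cluster of $S_0$. By (Q1), one of $v,v'$ lies in two of the sets $S_0,S_1,S'$, and at most $3\ell$ vertices do so. Suppose instead that all maximum sets of $G_0$ lie in one cluster. By (Q2), both $v$ and $v'$ lie in the union of $S_0$ and the fringe of that cluster. One of them also lies in $S'$, and by (G1) at most $\ell+\rho$ vertices qualify.

Finally, given $u$ and one of $v,v'$, (Q2) confines the other to the intersection of a maximum set of $G_0$ with one of $G_\eta$. This leaves at most $\ell$ choices. So w.o.p.\ there are at most $4\ell^2\rho$ triples. Since $p\rho\le2L\eta$, it follows from~\eqref{cherry} and~\eqref{scales} that
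\[
W_2=O(p\ell^2\cdot p\rho)=\tO(\eta)(1+\sigma^2).
\]
With~\eqref{project} and~\eqref{W1}, this proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{move}}

Let $\mathcal E$ be the event that $G_s$ is good and $(G_0,G_s)$ is separated for all $s\in[0,1]$. By Lemmas~\ref{gap} and~\ref{good}, the set of times in $[0,2]$ at which one of these properties fails has expected measure $n^{-\omega(1)}$. After a first failure, the process stays unchanged for time $1/N$ with probability at least $1/e$. Hence $\mathcal E$ holds w.o.p.

Condition on a good graph $G_0$, and fix a maximum set $S$ of $G_0$. Call a graph $F$ \emph{tame} if it is good and each of its large sets $T$ satisfies~\eqref{gapeq}. In a tame graph, the large sets meeting $S$ in more than $\ell$ vertices, if there are any, form a single cluster $\mathcal C(F)$. Each of them meets $S$ in at least $k_0-r>\kappa/2$ vertices. For any graph $F$, define
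\[
Y(F)=\max\left(\{k_0+1\}\cup\{|T|:T\text{ is $t$-stable in }F,\ |T\cap S|\ge\kappa/2\}\right).
\]
We examine how $Y$ can change in one step from a tame graph $F$.

Adding an edge never increases $Y$. If $Y(F)\ge k_0+2$, then adding a fatal non-edge of $\mathcal C(F)$ decreases $Y$ by at least $1$. This happens at rate $(2-o(1))\lambda$.

Suppose that deleting an edge $uv$ increases $Y$, and let $T$ attain $Y(F-uv)$. Then $u,v\in T$. Both $T\setminus\{u\}$ and $T\setminus\{v\}$ are large sets of $F$ that meet $S$ in more than $\ell$ vertices, so they belong to $\mathcal C(F)$. Their order is at least $Y(F)$, so they are top sets. Thus $Y$ increases by exactly $1$, and both $u$ and $v$ lie in the fringe. By (G1), such steps occur at rate at most $\rho=o(\lambda)$.

Let $\mathcal L$ be the generator of the process. Since $2(1-1/e)>1$, we have $\mathcal Le^Y\le-\lambda e^Y$ at tame graphs with $Y\ge k_0+2$. At tame graphs with $Y=k_0+1$ we have $\mathcal Le^Y\le\lambda e^Y$. In both cases
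\[
\mathcal Le^Y\le-\lambda e^Y+2\lambda e^{k_0+1}.
\]
Let $\tau$ be the first time at which $G_s$ is not tame, and let $\Phi(s)=\ex[e^{Y(G_s)}\mathbf 1_{\tau>s}\mid G_0]$. Killing the process at $\tau$ only removes non-negative terms, so $\Phi'\le-\lambda\Phi+2\lambda e^{k_0+1}$. Therefore
\begin{equation}\label{drift}
\Phi(s)\le e^{\alpha(G_0)-\lambda s}+2e^{k_0+1}.
\end{equation}
On $\mathcal E$ we have $\tau>1$. If in addition some maximum set of $G_s$ meets $S$ in more than $\ell$ vertices, where $s\le1$, then $Y(G_s)=\alpha(G_s)\ge k^*-h$.

For (a), take $S=S_0$. By~\eqref{drift} and Markov's inequality, the probability that $\tau>s$ and $Y(G_s)\ge\max\{k^*-h,\alpha(G_0)-\lambda s/2\}$ is at most
\[
e^{-\lambda s/2}+2e^{k_0+1-k^*+h}=O((\lambda s)^{-2})+n^{-\omega(1)}.
\]
By Chebyshev's inequality, the unconditional probability that $\alpha(G_s)<\alpha(G_0)-\lambda s/2$ is at most $16V/(\lambda s)^2$. This proves (a).

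For (b), note that $\lambda\eta\ge\rho\gg L^2h$. So~\eqref{drift} shows that, for each maximum set $S$ of $G_0$, the conditional probability that $\tau>\eta$ and $Y(G_\eta)\ge k^*-h$ is at most $e^{-L^2h/2}$. Summing over $S$ and using the first bound in~\eqref{few}, we get a total of at most $e^{2Lh-L^2h/2}=n^{-\omega(1)}$. \qed

\section{Adding edges one at a time}\label{steps}

Give the $N$ pairs of vertices independent uniform labels in $[0,1]$. Let $G^x$ be the graph formed by the pairs with label at most $p_x=p(1+x/\kappa)$. We regard $x$ as time. On a bounded time interval, each non-edge appears at rate $(1+o(1))p/\kappa$. A \emph{drop} is a time at which $\alpha(G^x)$ decreases. Put
\[
w=Np/\kappa\sim d^2/(4L).
\]
We show that there is one drop for about every $w$ edges.

\begin{lemma}\label{regular}
Fix $K\ge1$ and $0<\eps<1/2$. With probability $1-d^{-\Omega(1)}$, the following hold.
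\begin{enumerate}
\item[(a)] For all $x\in[-K,K]$ we have $|e(G^x)-e(G^0)-xw|\le\eps w$.
\item[(b)] Every subinterval of $[-K,K]$ of length $1+\eps$ contains a drop.
\item[(c)] Any two drops in $[-K,K]$ are at least $1-\eps$ apart.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Chebyshev's inequality at a bounded number of times, together with monotonicity.

For a graph $F$, let $Z(F)$ be the greatest number of maximum sets of $F$ whose pairwise intersections have size at most $\rho$. We shall apply Lemma~\ref{good} with edge probability $p_x$ and with $n$ or $n-1$ vertices; goodness then refers to those parameters. This changes $\kappa$, $\ell$ and $\rho$ by factors $1+o(1)$. So, for a good graph $F$, the number $Z(F)$ equals the number of clusters that contain a maximum set.

\subsubsection*{Proof of (b)}

Fix $x$ and let $z=\lceil d^{1+\eps/4}\rceil$. Add to $G^x$ a new vertex $v$, joined to each old vertex independently with probability $p_x$. If this increases $\alpha$, then $v$ lies in every maximum set of the new graph. By symmetry among its $n+1$ vertices, this has probability at most $(\ex\alpha(G^x)+1)/(n+1)=\tO(1/d)$.

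On the other hand, suppose that $G^x$ is good and $Z(G^x)\ge z$, and take $z$ maximum sets as in the definition of $Z$. The vertex $v$ has no neighbour in a given one of them with probability $\pi=d^{-2}e^{O(\ln L)}$, by~\eqref{ratio}. It has no neighbour in two given ones with probability at most $2\pi^2$, since $p\rho=o(1)$. So $\alpha$ increases with conditional probability at least $z\pi-z^2\pi^2\ge z\pi/2$. Comparing the two bounds gives
\[
\prob(Z(G^x)\ge z)=\tO(d/z)=d^{-\Omega(1)}.
\]

Now suppose that $G^x$ is good and $Z(G^x)<z$. A given cluster receives none of its fatal non-edges during the next $1+\eps/2$ units of time with probability at most
\[
\exp\left(-(1+\eps/2)\frac p\kappa\left(\frac12-o(1)\right)\kappa^2\right)=d^{-1-\eps/2+o(1)}.
\]
By the union bound, with probability $1-d^{-\Omega(1)}$ every maximum set is destroyed in this period, and so there is a drop. Applying this to each multiple $x$ of $\eps/4$ in $[-K,K]$ proves (b).

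\subsubsection*{Proof of (c)}

Now let $z=\lceil d^{1-\eps/2}\rceil$. We first show that $Z\ge z$ immediately after every drop. Call a vertex $v$ \emph{weak} in $F$ if $\alpha(F-v)<\alpha(F)$ and $Z(F-v)<z$.

Suppose that $v$ is weak in $G^x$ and that $G^x-v$ is good. Deleting $v$ from a maximum set of $G^x$ gives a maximum set of $G^x-v$. So $v$ has at most $t$ neighbours in one of fewer than $z$ cores, which are determined by $G^x-v$. By (G1) these cores have admissible order. Exposing the edges at $v$ last and using~\eqref{ratio}, we see that $v$ is weak with probability $\tO(z/d^2)$.

Suppose that adding $uv$ to $F$ decreases $\alpha$, and that $Z(F+uv)<z$. Then $v$ lies in every maximum set of $F$, so $\alpha(F-v)=\alpha(F)-1=\alpha(F+uv)$. Hence all maximum sets of $F-v$ are maximum sets of $F+uv$, and $v$ is weak in $F$. Given $v$, there are at most $\alpha(F)$ choices of $u$, as $u$ also lies in every maximum set. The expected number of drops in $[-K,K]$ that leave $Z<z$ is therefore at most
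\[
O(p/\kappa)\cdot\kappa\cdot n\cdot\tO(z/d^2)=\tO(z/d)=d^{-\Omega(1)}.
\]

We may assume that $G^{-K}$ is good, so that $\alpha\le(1+o(1))\kappa$ from then on. Consider a drop that leaves $Z\ge z$, and take $z$ maximum sets as in the definition of $Z$. By the strong Markov property, each of them receives no new edge during the next $1-\eps$ units of time with probability at least $d^{-1+\eps-o(1)}$. For two of the sets, the joint probability exceeds the product by a factor of at most $\exp(O(p\rho^2/\kappa))=1+O(L\eta^2)$. By Chebyshev's inequality, the probability that all of them receive a new edge is at most
\[
d^{1-\eps+o(1)}/z+O(L\eta^2)=d^{-\Omega(1)}.
\]
Unless this happens, there is no further drop in that period. Drops occur at rate $O(p\kappa)=O(L)$, so their expected number in $[-K,K]$ is $O(L)$. A union bound over the drops proves (c).
\end{proof}

\section{The limiting distribution -- proof of Theorem~\ref{main}}\label{limit}

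We keep the labels of Section~\ref{steps}. Let $F_m$ be the graph formed by the $m$ pairs with smallest labels (the complete graph if $m>N$). Then $G^x=F_{e(G^x)}$. The sequence $(F_m)$ depends only on the order of the labels, so it is independent of the edge counts $(e(G^x))_x$. Put
\[
M=e(G^0),\qquad g(m)=\ex\alpha(F_m),\qquad y(m)=(m-Np)/w.
\]
Thus $g(M)=\ex[\alpha(G^0)\mid M]$. The variable $y(M)$ has mean $0$ and variance $q\sigma^2$, and $y(M)/\sigma$ is asymptotically standard normal.

\subsection{The variance and the normal limit}

Fix an integer $K\ge1$. Let $J=\lceil Kw\rceil$ and $D=\alpha(F_M)-\alpha(F_{M+J})$. By Lemma~\ref{regular}, applied on $[-K-1,K+1]$ with $\eps$ small in terms of $K$, we have $|D-K|\le1$ with probability $1-d^{-\Omega(1)}$.

W.o.p.\ $M+J\le N/2$ and $\alpha(F_M)\le2\kappa$. Given this, each of the next $J$ edges decreases $\alpha$ with conditional probability at most $4\kappa^2/N$. So $D$ is then dominated by a binomial variable with mean $O(L)$, and $\ex D^4=O(L^4)$. By the Cauchy--Schwarz inequality, $\ex(D-K)^2\le1+o(1)$. Jensen's inequality now gives
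\begin{equation}\label{slope}
\ex\left(g(M)-g(M+J)-K\right)^2\le4.
\end{equation}

Define
\[
\bar g(m)=\frac{Km}J+\frac1J\sum_{j=0}^{J-1}g(m+j),
\]
so that $\bar g(m+1)-\bar g(m)=(K+g(m+J)-g(m))/J$. Let $M'$ have distribution $\Bin(N-1,p)$, and note that $q\,\prob(M'=m)\le\prob(M=m)$. The Efron--Stein inequality and~\eqref{slope} give
\[
\Var\bar g(M)\le Npq\,\ex\left(\bar g(M'+1)-\bar g(M')\right)^2\le\frac{4Np}{J^2}\le\frac{4\sigma^2}{K^2}.
\]
Since $g$ is non-increasing, $0\le g(M)+KM/J-\bar g(M)\le g(M)-g(M+J)$. By~\eqref{slope}, the right-hand side has second moment at most $(K+2)^2$. Also $K/J=(1+o(1))/w$. Hence, for every fixed $K$,
\begin{equation}\label{linear}
\sqrt{\Var(g(M)+y(M))}\le2\sigma/K+K+2+o(\sigma).
\end{equation}

Taking $K=1$ shows that $\Var g(M)=O(1+\sigma^2)$. By Lemma~\ref{condvar},
\[
V=\Var g(M)+\ex\Var(\alpha(G^0)\mid M)\le O(1+\sigma^2)+o(V)+O(\sqrt{1+V}),
\]
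and so $V=O(1+\sigma^2)$. Substituting this back into Lemma~\ref{condvar}, we obtain
\begin{equation}\label{final}
\ex\Var(\alpha(G^0)\mid M)\le o(1+\sigma^2)+O\left((1+\sigma)\sqrt\nu\right).
\end{equation}

Suppose that $\sigma\to\infty$. Then~\eqref{final} is $o(\sigma^2)$. Since $K$ in~\eqref{linear} is arbitrary, $\Var(g(M)+y(M))$ is also $o(\sigma^2)$. Adding these gives
\[
\ex\left(\alpha(G^0)-\ex\alpha(G^0)+y(M)\right)^2=o(\sigma^2),
\]
and part (iii) follows.

\subsection{The case of bounded $\sigma$}

Assume now that $\sigma=O(1)$. Let $M_k$ be the least $m$ with $\alpha(F_m)<k$. Put
\[
k_1=\alpha(F_{\lfloor Np\rfloor}),\qquad \Gamma=k_1+y(M_{k_1}).
\]
The random variable $\Gamma$ records the position of the steps of $m\mapsto\alpha(F_m)$, and it depends only on the order of the labels.

As $y(M)$ is bounded in probability, we can apply Lemma~\ref{regular} with $K$ arbitrarily large and $\eps$ arbitrarily small. It shows that a.a.s.\ $0<y(M_{k_1})\le2$, and that $y(M_{k_1+j})-y(M_{k_1})\to-j$ in probability for each fixed integer $j$. In other words, $y(M_k)-(\Gamma-k)\to0$ in probability for $k$ within a bounded distance of $k_1$. Now $\alpha(F_m)\ge k$ if and only if $y(m)<y(M_k)$. So, for all fixed $K$ and $\eps>0$, a.a.s.
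\begin{equation}\label{stair}
\lfloor\Gamma-y(m)-\eps\rfloor\le\alpha(F_m)\le\lfloor\Gamma-y(m)+\eps\rfloor\qquad\text{whenever }|y(m)|\le K.
\end{equation}
It remains to show that $\Gamma$ is concentrated.

Let $\nu(x)$ be the value of $\nu$ at edge probability $p_x$. The expected number of drops in $[0,1]$ is $(1+o(1))p\kappa\int_0^1\nu(x)\,dx$. By Lemma~\ref{regular}(c), there are at most two such drops with probability $1-d^{-\Omega(1)}$. Their number has second moment $O(L^2)$, since they occur at rate $O(L)$ when $G^0$ is good. So the expected number is $O(1)$, and
\begin{equation}\label{nu}
\int_0^1\nu(x)\,dx=O(1/L).
\end{equation}

Let $(\tilde F_m)$ be a copy of $(F_m)$ independent of everything else, and let $\tilde\Gamma$ be the corresponding copy of $\Gamma$. Put $\tilde G^x=\tilde F_{e(G^x)}$. Given $e(G^x)$, the graphs $G^x$ and $\tilde G^x$ are independent and identically distributed. Hence
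\[
\prob\left(\alpha(G^x)\ne\alpha(\tilde G^x)\right)\le\ex\left(\alpha(G^x)-\alpha(\tilde G^x)\right)^2=2\,\ex\Var(\alpha(G^x)\mid e(G^x)).
\]
By~\eqref{final} at edge probability $p_x$, this is $o(1)+O(\sqrt{\nu(x)})$, uniformly for $x\in[0,1]$. So, by~\eqref{nu} and the Cauchy--Schwarz inequality, the set
\[
I=\{x\in[0,1]:\alpha(G^x)\ne\alpha(\tilde G^x)\}
\]
has expected measure $o(1)$.

Fix $0<\eps<1/2$. By~\eqref{stair} and Lemma~\ref{regular}(a), a.a.s.\ for all $x\in[0,1]$,
\[
\alpha(G^x)\ge\lfloor\Gamma-y(M)-x-2\eps\rfloor\qquad\text{and}\qquad\alpha(\tilde G^x)\le\lfloor\tilde\Gamma-y(M)-x+2\eps\rfloor.
\]
If also $\Gamma-\tilde\Gamma\ge5\eps$, then the arguments of the two floors differ by at least $\eps$, and so $I$ has measure at least $\eps$. By Markov's inequality and symmetry, $\prob(|\Gamma-\tilde\Gamma|\ge5\eps)\to0$. Let $a_n$ be a median of $\Gamma$. Since $\Gamma$ and $\tilde\Gamma$ are independent, it follows that $\Gamma-a_n\to0$ in probability.

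Taking $m=M$ in~\eqref{stair}, we conclude that for every $\eps>0$ a.a.s.
\begin{equation}\label{floor}
\lfloor a_n-y(M)-\eps\rfloor\le\alpha(G^0)\le\lfloor a_n-y(M)+\eps\rfloor.
\end{equation}
If $\sigma\to0$, then $y(M)\to0$ in probability, and~\eqref{floor} gives part (i).

If $p\sim c(\ln n/n)^{2/3}$, then $L\sim\frac13\ln n$ and $\sigma^2\to8/(9c^3)$. So the distribution function of $-y(M)$ converges uniformly to that of $\sqrt{8/(9c^3)}\,\xi$. In particular, $a_n-y(M)$ lies within $\eps$ of an integer with probability $O(\eps)+o(1)$. Thus~\eqref{floor} shows that a.a.s.\ $\alpha(G^0)=\lfloor a_n-y(M)\rfloor$. As $y(M)$ is bounded in probability, part (ii) follows. \qed

\end{document}
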